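\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}

\title{\bf All closed-form solutions to the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solutions of the cubic nonlinear Schr\"odinger equation with closed-form amplitude are determined. Closed form allows any finite succession of algebraic operations, quadratures, linear differential equations and abelian functions, with arbitrary functions of time as coefficients. Every such solution is shown to be either a finite-gap solution or a Darboux transform of a seed from two explicit families. In the self-focusing case only the seeds $(A(t)x+B(t))e^{i(\alpha(t)x^2+\beta(t)x)}$ occur, and every bounded closed-form solution is finite-gap. In the de-focusing case a second family, built from Weber and Airy functions, is needed.
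\end{abstract}

\section{Introduction}

The subject of this paper is the cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+\mu|u|^2u=0,
\end{equation}
which governs slowly varying wave envelopes in optical fibres, on deep water and in Bose-Einstein condensates. After rescaling $u$ we may take $\mu=2\epsilon$, with $\epsilon=1$ in the self-focusing case and $\epsilon=-1$ in the de-focusing case. The equation is the compatibility condition of the Lax pair \cite{ZS}
\begin{equation}\label{ZS}
\Psi_x=U\Psi,\quad \Psi_t=iV\Psi,\qquad
U=\begin{pmatrix} z/2&q\\-r&-z/2\end{pmatrix},\quad
V=zU+\begin{pmatrix} qr&q_x\\ r_x&-qr\end{pmatrix},
\end{equation}
where $q=u$, $r=\epsilon\bar u$ and $z$ is the spectral parameter.

Two constructions account for most of its known exact solutions. A solution is \emph{finite-gap} if some non-zero traceless matrix $M$, polynomial in $z$, satisfies $M_x=[U,M]$ and $M_t=i[V,M]$. Such solutions are integrated by theta functions and their degenerations \cite{IK,Previato,BBEIM}; they include the plane waves, solitons, breathers and rational rogue waves. A solution $u$ is a \emph{Darboux transform} of a solution $u_0$, with Lax matrices $U_0,V_0$, if
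\begin{equation}\label{DT}
G_x=UG-GU_0,\quad G_t=i(VG-GV_0),\qquad G=z^NI+G_1z^{N-1}+\dots+G_N,
\end{equation}
for some $N\ge0$ and some matrices $G_j(x,t)$. In that case $u=u_0-(G_1)_{12}$ \cite{NM,MS}.

Much work has gone into finding further solutions. Ma and Chen \cite{MaChen} applied three ans\"atze to \eqref{NLS}, obtained solutions with constant, trigonometric, exponential and rational amplitude, and pointed out a bifurcation between the two signs of $\mu$. Other families can be found in \cite{PZ,Hone,Clarkson,ADV}. An ansatz cannot tell what it has missed, and the completeness theorems that we know of concern narrower questions. Gesztesy and Weikard \cite{GW} characterized the elliptic finite-gap potentials of \eqref{ZS}. Duistermaat and Gr\"unbaum \cite{DG} and Oblomkov \cite{Oblomkov} classified the monodromy-free rational potentials of the scalar Schr\"odinger operator that decay or grow quadratically. Yagasaki \cite{Yagasaki} proved, for a class of decaying potentials, that the linear $x$-equation in \eqref{ZS} is solvable by quadrature exactly when the potential is reflectionless. Domrin \cite{Domrin} proved that local holomorphic solutions extend meromorphically in $x$.

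In this paper we determine all solutions of \eqref{NLS} with closed-form amplitude, with no ansatz and no boundary condition. We use Umemura's classical functions \cite{Umemura}, enlarged by arbitrary functions of $t$.

\begin{definition}\label{def}
Let $\Delta\subset\C^2$ be a product of two discs with real centres. A function has \emph{closed form} if it lies in the last member of a tower $F_0\subset\dots\subset F_m$ of fields of meromorphic functions on $\Delta$, stable under $\partial_x$ and $\partial_t$, of the following kind. The field $F_0$ consists of the rational functions of $x$ whose coefficients are meromorphic functions of $t$. Each $F_j$ is either algebraic over $F_{j-1}$, or is generated over it by a meromorphic map $\gamma$ into a connected complex algebraic group such that $\gamma_x\gamma^{-1}$ and $\gamma_t\gamma^{-1}$ have coordinates in $F_{j-1}$.
\end{definition}

The additive and multiplicative groups give quadratures and exponentials. The group $GL_n$ gives the solutions of linear systems, for instance Airy, Bessel and hypergeometric functions of anything already constructed. Abelian varieties give elliptic and abelian functions. The notion is local, and we shrink $\Delta$ when necessary, keeping its centre real.

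Two kinds of solutions will serve as seeds. Those of the \emph{first kind} are
\begin{equation}\label{seed1}
u_0=(Ax+B)\,e^{i(\alpha x^2+\beta x)},
\end{equation}
where the complex functions $A(t),B(t)$ and the real functions $\alpha(t),\beta(t)$ satisfy
\begin{equation}\label{ode1}
\begin{aligned}
\alpha_t&=2\epsilon|A|^2-4\alpha^2, & A_t&=i(2\epsilon|B|^2-\beta^2)A-6\alpha A,\\
\beta_t&=4\epsilon\re(A\bar B)-4\alpha\beta, & B_t&=i(2\epsilon|B|^2-\beta^2)B-2\alpha B-2\beta A.
\end{aligned}
\end{equation}
Those with $A=0$ or with real $B/A$ appear in \cite{PZ}. Seeds of the \emph{second kind}, defined for $\epsilon=-1$ only, are
\begin{equation}\label{seed2}
u_0=\Big(\frac{y_x}{y}-\frac i2\,\theta_x\Big)e^{i\theta},\qquad y_{xx}=Qy,\quad y_t=-\theta_xy_x+\tfrac12\theta_{xx}y,
\end{equation}
where $y$ is real, and $\theta,Q$ are real polynomials in $x$ of degree at most two satisfying
\begin{equation}\label{ode2}
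\theta_t+\tfrac32\theta_x^2+2Q=0,\qquad Q_t+\theta_xQ_x+2\theta_{xx}Q=0.
\end{equation}

\begin{theorem}\label{main}
Let $u$ be a real-analytic solution of \eqref{NLS} that is not finite-gap. The following are locally equivalent:
\begin{itemize}
\item[(a)] $|u|$ has closed form;
\item[(b)] $u$ has closed form;
\item[(c)] $u$ is a Darboux transform of a seed of the first kind or, if $\epsilon=-1$, of a seed of either kind.
\end{itemize}
If $\epsilon=1$, the transform in {\rm(c)} is a finite succession of the steps
\begin{equation}\label{step}
u_j=u_{j-1}+2(\re z_j)\,\frac{\psi_1\bar\psi_2}{|\psi_1|^2+|\psi_2|^2},
\end{equation}
where $(\psi_1,\psi_2)^T\neq0$ solves the Lax pair of $u_{j-1}$ at $z=z_j$.
\end{theorem}

Section 2 sets up the Lax pair over an abstract field. Section 3 removes the storeys of the tower one at a time by Darboux transformations, until a polynomial solution is left. Section 4 restores the reality condition, completes the proof and treats bounded solutions. The last section contains some remarks.

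\section{Lax pair and Darboux equivalence}

Put $s=it$ and write $f'=\partial f=f_x$. Then $q=u$ and $r=\epsilon\bar u$ satisfy
\begin{equation}\label{AKNS}
q_s=q''+2q^2r,\qquad r_s=-r''-2qr^2 .
\end{equation}
For $q\ne0$ put $a=qr$, $b=q'/q$ and $p=a+b'/2$. These solve the Kaup-Boussinesq system \cite{Kaup}
\begin{equation}\label{KB}
b_s=(b^2+2p)',\qquad p_s=(2bp+\tfrac12b'')',
\end{equation}
which implies $a_s=(2ab-a')'$. The function $y=q^{-1/2}\psi_1$ turns \eqref{ZS} into
\begin{equation}\label{scalar}
y''=Py,\quad y_s=Sy'-\tfrac12S'y,\qquad P=\tfrac14(z-b)^2-p,\quad S=z+b.
\end{equation}
The compatibility condition of \eqref{scalar},
\begin{equation}\label{comp}
P_s=SP'+2S'P-\tfrac12S''',
\end{equation}
is equivalent to \eqref{KB}. We regard \eqref{scalar} as a traceless first order system for $(y,y')^T$ and call it the Lax pair of $(b,p)$. Up to a scalar factor, $(y,y')^T$ is carried to $(\psi_1,\psi_2)^T$ by
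\begin{equation}\label{T}
T=\begin{pmatrix}q&0\\-(z-b)/2&1\end{pmatrix}.
\end{equation}

Let $\Omega$ be an algebraic closure of the field of meromorphic functions on $\Delta$. Both derivations extend to $\Omega$. The kernel $K$ of $\partial$ is the algebraic closure of the field of meromorphic functions of $t$, and the common kernel is $\C$. Finitely many elements of $\Omega$ can always be realized as holomorphic functions after shrinking $\Delta$.

A \emph{pair} consists of $U,V\in\slt(\Omega(z))$ with $U_s-V'+[U,V]=0$. Two pairs are \emph{equivalent} if
\begin{equation}\label{equiv}
G'=\tilde UG-GU+\kappa G,\qquad G_s=\tilde VG-GV+\tilde\kappa G
\end{equation}
for some $G\in GL_2(\Omega(z))$ and scalars $\kappa,\tilde\kappa$. Taking traces gives $\kappa=(\det G)'/(2\det G)$, and similarly for $\tilde\kappa$. Solutions of \eqref{KB} are called equivalent if their Lax pairs are.

We shall use formal series in $z^{-1}$. The logarithmic derivative of a non-zero series is always $O(1)$. The Riccati equation $\eta'+\eta^2=P$ has exactly two solutions $\eta_\pm=\pm(z-b)/2+O(z^{-1})$ in $\Omega((z^{-1}))$, and their coefficients are differential polynomials in $b,p$. Hence $\partial-U$ has exactly two invariant lines $\ell_\pm$, spanned by $(1,\eta_\pm)^T$. They are also invariant under $\partial_s-V$. Otherwise that operator would induce a non-zero horizontal map between them, that is, a series with logarithmic derivative $\pm z+O(1)$. If $e_\pm$ span $\ell_\pm$, then
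\begin{equation}\label{exps}
Ue_\pm-e_\pm'=\big(\pm\tfrac12z+O(1)\big)e_\pm,\qquad Ve_\pm-(e_\pm)_s=\big(\pm\tfrac12z^2+O(1)\big)e_\pm ,
\end{equation}
and this remains true for every equivalent pair. Let $R$ be the matrix with eigenvalues $\pm\frac12$ on $\ell_\pm$. Its coefficients are differential polynomials in $b,p$. For the pair \eqref{ZS}, the same recursion gives a matrix $(e_+,e_-)=I+O(z^{-1})$ whose coefficients are differential polynomials in $q,r$. With this choice the error terms in \eqref{exps} are $O(z^{-1})$, and $R_{12}=q/z+O(z^{-2})$.

Put $\nabla=\partial-\ad U$ and $\nabla_s=\partial_s-\ad V$. The space $\slt(\Omega((z^{-1})))$ is the sum of the line through $R$ and the nilpotent lines with images $\ell_+$ and $\ell_-$. These lines are stable under $\nabla$ and $\nabla_s$. By \eqref{exps} they are pairwise non-isomorphic, so no other line is $\nabla$-stable. We call a solution \emph{degenerate} if one of the three lines is spanned by a matrix rational in $z$. This property is invariant under equivalence. It is unaffected by enlarging $\Omega$, since a series that is rational over an extension of its coefficient field is rational over that field. For a non-degenerate solution, $\Omega(z)^2$ has no invariant line, and $\slt(\Omega(z))$ has no $\nabla$-stable line and, by trace duality, no $\nabla$-stable plane.

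\begin{lemma}\label{basic}
{\rm(a)} If both pairs in \eqref{equiv} are polynomial in $z$, then $G$ can be rescaled so that its entries are coprime polynomials, $\kappa=\tilde\kappa=0$ and $\det G\in\C[z]$.

{\rm(b)} If one of the pairs belongs to a non-degenerate solution, the first equation in \eqref{equiv} implies the second.

{\rm(c)} Let $P,S\in\Omega[z]$ satisfy \eqref{comp}. If the corresponding pair is equivalent to the Lax pair of a solution of \eqref{KB}, then it is itself such a Lax pair.

{\rm(d)} A non-zero solution of \eqref{NLS} is degenerate if and only if it is finite-gap.
\end{lemma}

\begin{proof}
(a) Make the entries coprime polynomials. Then $\kappa$ and $\tilde\kappa$ are polynomials. They are also $O(1)$, so they do not depend on $z$. Thus $\det G$ is an element $f\in\Omega$ times a monic polynomial over $\C$. Divide $G$ by $\sqrt f$.

(b) Transporting $V$ by $G$ gives a traceless matrix compatible with $\tilde U$. Its difference from $\tilde V$ is horizontal, and so vanishes.

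(c) By \eqref{exps}, the two Riccati solutions satisfy $\eta_\pm=\pm z/2+O(1)$ and $S(\eta_+-\eta_-)=z^2+O(1)$. The first relation gives $P=\frac14(z-b)^2-p$ for some $b,p$. Then $\eta_+-\eta_-=z-b+O(z^{-1})$, and the second gives $S=z+b$.

(d) A finite-gap solution is clearly degenerate. If a nilpotent line is rational, so is one of $\ell_\pm$. The symmetry $(\psi_1,\psi_2,z)\mapsto(-\epsilon\bar\psi_2,\bar\psi_1,-\bar z)$ of \eqref{ZS} exchanges $\ell_+$ and $\ell_-$, so $R$ is rational. Hence in the degenerate case the line through $R$ always has a rational generator. Applying (a) to this generator gives the required matrix $M$.
\end{proof}

\section{Reduction to polynomial solutions}

This section is devoted to the following statement.

\begin{proposition}\label{reduction}
Suppose that $|u|$ has closed form and $u$ is not finite-gap. Then $(b,p)$ is equivalent to a solution of \eqref{KB} in $K[x]$ with $\deg b\le1$ and $\deg p\le2$, for which $P$ depends on $x$.
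\end{proposition}

\subsection{Movable poles}

We begin with a Painlev\'e analysis in the manner of \cite{WTC}. Let $C$ be an algebraically closed field of characteristic zero with a derivation, denoted by a dot, and let $c\in C$. On Puiseux series in $\xi$ over $C$ put $f'=df/d\xi$ and $f_s=\dot f+cf'$, where the dot acts on coefficients.

\begin{lemma}\label{poles}
A Puiseux solution $(b,p)$ of \eqref{KB} lies in $C((\xi))$. Some $T\in GL_2(C((\xi))[z])$ carries its Lax pair to a pair with entries in $C[[\xi]][z]$, in such a way that $TRT^{-1}$ has coefficients in $C[[\xi]]$. If $b,p$ have no pole, one may take $T=I$. If they have a pole, $y''=Py$ has a basis of solutions in $\xi^{-1/2}C[z][[\xi]]$.
\end{lemma}

\begin{proof}
The equations read
\[
(b^2+2p-cb)'=\dot b,\qquad (2bp+\tfrac12b''-cp)'=\dot p,\qquad (2ab-a'-ca)'=\dot a .
\]
Suppose that $b$ has leading term $b_0\xi^m$ with $m<0$. By the first equation, $p$ has leading term $-\frac12b_0^2\xi^{2m}$. In the second, the leading terms $-b_0^3\xi^{3m}$ of $2bp$ and $\frac12m(m-1)b_0\xi^{m-2}$ of $\frac12b''$ must cancel. So $m=-1$ and $b_0=\pm1$. In view of the symmetry $(b,s,z)\mapsto(-b,-s,-z)$ of \eqref{scalar}, we may therefore assume in all cases that $\ord(b-\delta/\xi)>-1$ with $\delta\in\{0,1\}$.

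If $a\ne0$ has order $l$, the terms of order $l-2$ in the third equation give $(2\delta-l)(l-1)=0$. So $\ord a\ge\delta$, and the series
\[
q=\xi^\delta\exp\int(b-\delta/\xi)\,d\xi,\qquad r=a/q
\]
have non-negative order. The quantity $g=q_s/q-(b'+b^2+2a)$ has $g'=0$, and
\begin{equation}\label{twisted}
q_s=q''+2q^2r+gq,\qquad r_s=-r''-2qr^2-gr.
\end{equation}
If $l$ were the least non-integer exponent in $q$ or $r$, the term $\xi^{l-2}$ in $q''$ or $r''$ could not cancel. Hence $q,r\in C[[\xi]]$. If $\delta=0$, then $b,p$ are power series. If $\delta=1$, the matrix \eqref{T} produces the pair \eqref{ZS}, with $\diag(g,-g)/2$ added to $V$. This pair and its matrix $R$ have power series coefficients, and $y=q^{-1/2}\psi_1$.
\end{proof}

The lemma applies in the following situation. Let $X$ be a smooth variety over a differential field $k$, and suppose that $\partial$ and $\partial_s$ act on $k(X)$ and preserve the local rings of $X$. Call a prime divisor \emph{invariant} if $\partial$ preserves its ideal. At a non-invariant divisor, $\partial$ sends a uniformizer to a unit. One can then solve $\xi'=1$ order by order in the maximal ideal of the completed local ring, and that ring becomes $C_0[[\xi]]$ with $C_0=\ker\partial$. Since the derivations commute, $\partial_s$ preserves $C_0$ and $c=\xi_s\in C_0$. So Lemma \ref{poles} applies, with $C=\overline{C_0}$, to any solution algebraic over $k(X)$, at every place above the divisor.

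\subsection{The tower and its fixed singularities}

Let $k\supset K$ be a differential subfield of $\Omega$, and let $\zeta\in\Omega$ be transcendental over $k$ with $\zeta'\in k$. For $f=f_n\zeta^n+f_{n-1}\zeta^{n-1}+\cdots\in k((\zeta^{-1}))$ of degree $n\ge1$ we have:
\begin{itemize}
\item[$(*)$] Either $f_n\notin K$ and $\deg f'=n$; or $f_n\in K$, $\deg f'=n-1$, and the leading coefficient of $f'$ is not the derivative of an element of $k$.
\end{itemize}
Indeed, if $f_n\in K$ and $nf_n\zeta'+f_{n-1}'=g'$ with $g\in k$, then $nf_n\zeta+f_{n-1}-g$ lies in $K\subset k$, which is absurd.

\begin{lemma}\label{tower}
If $|u|\not\equiv0$ has closed form, there are algebraically closed differential subfields $K=k_0\subset k_1\subset\dots\subset k_n$ of $\Omega$ with $b,p\in k_n$ and the following property. Each $k_{j+1}$ is the algebraic closure of the function field $F$ of a smooth projective variety $X$ over $k=k_j$, both derivations preserve the local rings of $X$, and one of three cases holds:
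\begin{itemize}
\item[(i)] $X$ has no invariant prime divisor;
\item[(ii)] $X=\mathbb P^1$ and $F=k(\zeta)$, with $\zeta'/\zeta\in k$ and $\zeta_s/\zeta\in k$;
\item[(iii)] $X=\mathbb P^1$ and $F=k(\zeta)$, with $\zeta'\in k$ and $\zeta_s\in K\zeta+k$.
\end{itemize}
The first step is of type {\rm(iii)} with $\zeta=x$.
\end{lemma}

\begin{proof}
Consider a step $k(\gamma)$ as in Definition \ref{def}, over an algebraically closed field $k$. We use Kolchin's Galois theory \cite[Ch.~VI]{Kolchin}. The extension is strongly normal, and its Galois group $H$ is a connected algebraic group over $\C$. We may take $\gamma$ to be a generic point of $H$ over $k$, with logarithmic derivatives in $\mathrm{Lie}(H)\otimes k$, and $H$ acts by right translations. A strongly normal extension whose group is multiplicative or additive is generated by an exponential or a primitive, respectively.

Let $H_0$ be a Borel subgroup of the largest connected linear subgroup of $H$. It has a normal series with multiplicative and additive quotients. So $k(\gamma)$ is reached from the function field of the projective variety $X=H/H_0$ by steps of types (ii) and (iii). The derivations preserve the local rings of $X$, because they differ from the derivations of the coefficients by vector fields induced by the action of $H$. (Such models are studied in \cite{Buium}.)

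Suppose that $X$ has an invariant divisor. Its preimage $Z$ is a proper closed subset of $H_k$ whose ideal is stable under $\partial$. Pass to a differential closure of the ordinary differential field $(k(\gamma),\partial)$; its field of constants is still $K$. By the geometric axioms for differentially closed fields \cite{PP}, $Z$ has a point $\gamma_1$ there with $\gamma_1'\gamma_1^{-1}=\gamma'\gamma^{-1}$. Then $\gamma^{-1}\gamma_1\in H(K)\subset H(k)$. So $\gamma_1$ is generic over $k$ and cannot lie in $Z$. Hence $X$ is of type (i).

In this way we reach a field $k$ containing $a=\epsilon|u|^2$. Put $\zeta=2ab-a'$, so that $\zeta'=a_s\in k$. If $\zeta\in k$ we are done. Otherwise $\zeta$ is transcendental over $k$, and $\zeta_s\in k[\zeta]$ by \eqref{KB}. Since $(\zeta_s)'=a_{ss}\in k$, $(*)$ gives $\zeta_s\in K\zeta+k$. One more step of type (iii) then captures $b$ and $p$.
\end{proof}

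In case (ii) the only invariant points are $\zeta=0,\infty$, and in case (iii) only $\zeta=\infty$. For if $\zeta=c$ were another, $\zeta/c$ or $\zeta-c$ would lie in $K$.

\begin{lemma}\label{fixed}
Let $(b,p)$ be a solution of \eqref{KB} that is algebraic over $F$. In case {\rm(ii)}, $b$ and $p$ are regular at all places above $0$ and $\infty$. In case {\rm(iii)}, $b,p\in k(\zeta)$ with $\deg b\le1$ and $\deg p\le2$; if moreover $x\in k$, then $\deg b\le0$ and $\deg p\le0$.
\end{lemma}

\begin{proof}
Write \eqref{KB} as $b_s=Q_1'$, $p_s=Q_2'$, with $Q_1=b^2+2p$ and $Q_2=2bp+\frac12b''$.

In case (ii), expand in $k((\pi))$, where $\pi$ is a root of $\zeta^{\pm1}$. Neither derivation lowers the order. Also $\ord f'=\ord f$ whenever $\ord f\ne0$, since otherwise the leading term of $f$ would lie in $K$. Thus $\ord Q_1\ge\min(\ord b,0)$. If $\ord b\ge0$, this gives $\ord p\ge0$. If $\ord b=m<0$, it gives $\ord p=2m$. But then $\ord Q_2'=3m<\ord p_s$, a contradiction.

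In case (iii), $k(\zeta,b,p)$ is unramified over the affine line by Lemma \ref{poles}, so it equals $k(\zeta)$. Neither derivation raises the degree. Suppose that $d=\max(\deg b,\frac12\deg p)>0$. Then $\deg Q_1=2d$ or $\deg Q_2=3d$. By $(*)$ we get $2d-1\le d$ or $3d-1\le2d$, so $d\le1$.

Now let $x\in k$, so that every element of $K[x]$ is a derivative in $k$. Suppose $d=1$, with $b=b_1\zeta+\cdots$ and $p=p_2\zeta^2+\cdots$. By $(*)$, $b_1^2+2p_2$ and $b_1p_2$ lie in $K$, and hence so do $b_1$ and $p_2$. The coefficient of $\zeta$ in $b_s$ and that of $\zeta^2$ in $p_s$ therefore lie in $K$. Now $(*)$ excludes both $\deg Q_1=2$ and $\deg Q_2=3$, a contradiction.

Suppose $d=\frac12$, with $b=b_0+O(\zeta^{-1})$ and $p=p_1\zeta+\cdots$. Then $\deg Q_1=1$, and $(*)$ gives $p_1\in K$. The coefficient of $\zeta$ in $p_s=Q_2'$ gives $b_0'\in K$, so $b_0\in K[x]$. The coefficient of $\zeta^0$ in $Q_1'$ is then $(b_0)_s\in K[x]$, which contradicts $(*)$.
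\end{proof}

\subsection{Descent by one storey}

The main step rests on the fact that all coefficients of $R$ have poles of bounded order. This idea is familiar from proofs that elliptic potentials are finite-gap \cite{SW,GW}. Here it will produce a Lax pair over the smaller field.

\begin{lemma}\label{descent}
Let $(b,p)$ be a non-degenerate solution in $k_{j+1}$. In case {\rm(iii)} assume that $\deg b\le0$ and $\deg p\le0$. Then $(b,p)$ is equivalent to a solution in $k=k_j$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Lie algebra over $k(z)$.} Let $X_1$ be the normalization of $X$ in $F_*=F(b,p)$. To each prime divisor $v$ of $X_1$ we attach a power series ring $O_v$, stable under both derivations, and a matrix $T_v$. Above a non-invariant divisor they are given by Lemma \ref{poles}. Above an invariant one, Lemma \ref{fixed} and our assumption let us take $O_v=k[[\pi]]$, with $\pi$ a root of $\zeta^{\pm1}$, and $T_v=I$. In all cases $T_v$ carries the Lax pair to a pair over $O_v[z]$, and $T_vRT_v^{-1}$ has coefficients in $O_v$. Moreover $T_v=I$ for all but finitely many $v$. Define
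\[
\mathcal V=\big\{M\in\slt(F_*\otimes_kk(z)):\ T_vMT_v^{-1}\in\slt(O_v\otimes_kk(z))\ \text{for all }v\big\}.
\]
This is a Lie algebra over $k(z)$, stable under $\nabla$ and $\nabla_s$.

The poles of the elements of $\mathcal V$, and those of all coefficients of $R$, are bounded by one divisor on $X_1$. Since $X_1$ is projective, the functions with poles so bounded form a finite-dimensional $k$-space $\mathcal L$. Thus $\mathcal V$ is cut out of $\slt(\mathcal L\otimes k(z))$ by $k(z)$-linear conditions, and $R\in\slt(\mathcal L\otimes k((z^{-1})))$ satisfies these conditions. Therefore
\begin{equation}\label{RinV}
R\in\mathcal V\otimes_{k(z)}k((z^{-1})).
\end{equation}
In particular $\mathcal V\ne0$. Its span over $\Omega(z)$ is $\nabla$-stable, so by non-degeneracy it is all of $\slt(\Omega(z))$.

For $M_1,M_2\in\mathcal V$, the function $\tr(M_1M_2)$ has no pole on $X_1$, so it lies in $k(z)$. Choose a basis of $\slt(\Omega(z))$ inside $\mathcal V$. The coordinates of any element of $\mathcal V$ in this basis are determined by such traces, and so lie in $k(z)$. Hence $\mathcal V$ is a $k(z)$-form of $\slt$. By Tsen's theorem every quaternion algebra over $k(z)$ splits, so $\mathcal V\cong\slt(k(z))$. All automorphisms of $\slt$ are conjugations and all its derivations are inner. Consequently some $G\in GL_2(\Omega(z))$ maps $\mathcal V$ onto $\slt(k(z))$ and carries the Lax pair to a pair $\tilde U,\tilde V\in\slt(k(z))$.

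\emph{Step 2: removing the poles in $z$.} Let $\mathcal O\subset\Omega(z)$ be the ring of functions with no pole at any $z\in k$. The $k[z]$-module $\Lambda=G\mathcal O^2\cap k(z)^2$ lies between $fk[z]^2$ and $f^{-1}k[z]^2$ for some non-zero $f\in k[z]$, so it is free of rank two. By \eqref{equiv}, $G\mathcal O^2$ is stable under $\partial-\tilde U-\kappa$. A zero or pole of $\det G$ of order $m$ at $z=c$ contributes $-mc'/(2(z-c))$ to $\kappa$. Hence $\kappa\in\kappa_0+\mathcal O$ with $\kappa_0\in k(z)$, and $\Lambda$ is stable under $\partial-\tilde U-\kappa_0$. The same argument applies to $\partial_s$. Passing to a basis of $\Lambda$ and taking traceless parts, we obtain an equivalent pair $U_1,V_1\in\slt(k[z])$.

\emph{Step 3: the normal form.} By \eqref{RinV}, the lines $\ell_\pm$ of the new pair are spanned by vectors $e_\pm\in k((z^{-1}))^2$. Scale them so that $\det(e_+,e_-)=1$. The Birkhoff-Grothendieck factorization gives
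\[
(e_+,e_-)=\Gamma_1\diag(z^m,z^{-m})\,\Gamma_2,\qquad \Gamma_1\in GL_2(k[z]),\quad\Gamma_2\in GL_2(k[[z^{-1}]]).
\]
So there is a non-zero row $\rho\in k[z]^2$ with $\rho e_+=O(1)$ and $\rho e_-=O(z^{-1})$. If $m\ne0$ it is a row of $\Gamma_1^{-1}$, and if $m=0$ it is a $k$-linear combination of the two rows.

Let $w\in k[z]$ be the determinant of the rows $\rho$ and $\rho'+\rho U_1$. Applying these rows to $e_\pm$ and using \eqref{exps}, we find $w=O(1)$, so $w\in k$. Non-degeneracy gives $w\ne0$, and we rescale $\rho$ to get $w=1$. Then $y=\rho\Psi$ satisfies $y''=Py$ and $y_s=Sy'-\frac12S'y$ with $P,S\in k[z]$. Lemma \ref{basic}(c) completes the proof.
\end{proof}

\subsection{Solutions rational in $x$}

Put $L=K(z)$. Let $P\in L(x)$ have degree $1$ or $2$ at $x=\infty$, and let its coefficient of $x^2$ be $\omega^2$ with $\omega\in K$. Suppose that $y\mapsto\tau^{-1/2}(fy+gy')$, with $f,g,\tau\in L(x)$, takes a basis of solutions of $y''=Py$ to a basis of solutions of $y''=\tilde Py$, where $\tilde P\in L(x)$. We claim that
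\begin{equation}\label{compare}
\tilde P=P+2\nu\omega+O(x^{-1}),\qquad 2\nu\in\Z,\quad\text{and }\nu\in\Z\text{ if }\tau=1 .
\end{equation}
To see this, take a formal solution $\chi=\sqrt P+\cdots$ of $\chi'+\chi^2=P$ at $x=\infty$. Let $\delta$ be the logarithmic derivative of $\tau^{-1/2}(f+g\chi)$. Then $\tilde P=P+2\chi\delta+\delta^2+\delta'$. If $\omega\ne0$, then $\chi=\omega x+\cdots$ is a Laurent series and $\delta=\nu/x+O(x^{-2})$, with $\nu=\deg(f+g\chi)-\frac12\deg\tau$. If $\omega=0$, then $\tilde P-P=O(x^{-1/2})$, and this difference is rational. In both cases \eqref{compare} follows.

\begin{proof}[Proof of Proposition \ref{reduction}]
By Lemma \ref{basic}(d) the solution is non-degenerate. By Lemmas \ref{tower}, \ref{fixed} and \ref{descent}, we may replace it by an equivalent one with $b,p\in K(x)$, $\deg b\le1$ and $\deg p\le2$. If $P$ were bounded at $x=\infty$, so would $b$ and $p$ be, and Lemma \ref{descent} would lead to a solution independent of $x$. Such a solution is degenerate, because $\nabla U=0$. So $P$ has degree $1$ or $2$. It remains to remove the poles, which is the analogue for \eqref{scalar} of the problem treated in \cite{DG,Oblomkov}.

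Let $x_1,\dots,x_J\in K$ be the poles of $(b,p)$, and put $\tau=\prod(x-x_j)$. By Lemma \ref{poles}, the functions $Y=\tau^{1/2}y$ are power series at each $x_j$, and their Wronskian has a simple zero there. So the map $Y\mapsto(Y(x_j),Y'(x_j))$ has rank one. For $f,g\in L[x]$, the requirement that $\tilde y=(fY+gY')/\tau$ be regular at $x_j$ for all $Y$ is therefore one linear condition. Choose $(f,g)\ne0$ satisfying these $J$ conditions and the following bounds:
\[
\begin{array}{lll}
J=2n: & \deg f\le n, & \deg g\le n-1;\\
J=2n+1,\ \omega=0: & \deg f\le n, & \deg g\le n;\\
J=2n+1,\ \omega\ne0: & \deg f\le n+1, & \deg g\le n,\quad f_{n+1}=\omega g_n .
\end{array}
\]
Here $f_{n+1}$ and $g_n$ are the coefficients of $x^{n+1}$ and $x^n$. In each case there are $J+1$ free coefficients, so the choice is possible.

With $\tilde f=f+g\tau'/(2\tau)$ we have $\tilde y=\tau^{-1/2}(\tilde fy+gy')$. This map multiplies Wronskians by
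\[
w=(\tilde f^2+\tilde fg'-\tilde f'g-Pg^2)/\tau .
\]
By construction $w$ has no finite pole, and the degree bounds make it bounded at infinity. So $w\in L$. Also $w\neq0$, since otherwise $-\tilde f/g$ would be a rational solution of the Riccati equation. Hence $\tilde y''=\tilde P\tilde y$ with $\tilde P\in L[x]$. By \eqref{compare}, $\tilde P=P_++2\nu\omega$, where the subscript $+$ denotes the polynomial part in $x$.

Now take polynomial parts in \eqref{comp}. If $b=b_++b_{-1}/x+\cdots$, the contributions $2\omega^2b_{-1}$ from $SP'$ and $-2\omega^2b_{-1}$ from $2S'P$ cancel. Therefore
\[
(P_+)_s=(z+b_+)P_+'+2b_+'P_+ .
\]
The coefficient of $x^2$ gives $\omega_s=2b_+'\omega$, so $\tilde P$ satisfies the same equation. Since $\tilde P=\frac14(z-b_+)^2-\tilde p$ with $\tilde p\in K[x]$ of degree at most two, $(b_+,\tilde p)$ solves \eqref{KB}. It is equivalent to $(b,p)$ by Lemma \ref{basic}(b).
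\end{proof}

The polynomial solution is almost unique.

\begin{lemma}\label{unique}
Let $P$ belong to a non-degenerate polynomial solution as in Proposition \ref{reduction}, and let $\tilde P\in K[x,z]$. If the equations $y''=Py$ and $y''=\tilde Py$ are related by the first equation in \eqref{equiv}, then $\tilde P=P+2\nu\omega$ with $\nu\in\Z$.
\end{lemma}

\begin{proof}
If $G$ and $\hat G$ both relate the equations, the traceless part of $G^{-1}\hat G$ is zero or spans a $\nabla$-stable line. So $G$ is unique up to a scalar, in any extension of the ordinary differential field $(\Omega,\partial)$. The ratios of its entries are thus fixed by every differential isomorphism over $K(x)$, and so they lie in $L(x)$. Scale $G$ to have coprime entries in $L[x]$. Then $\kappa$ is a polynomial in $x$ and also half the logarithmic derivative of $\det G$, so $\kappa=0$. Apply \eqref{compare} with $\tau=1$ to the first row of $G$.
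\end{proof}

\section{Seeds and exact solutions}

\subsection{The two kinds of seeds}

Substituting a non-zero function \eqref{seed1} into \eqref{NLS} and comparing powers of $x$ gives exactly \eqref{ode1}. For $A=0$ we get the plane waves and the solutions with amplitude proportional to $|t-t_0|^{-1/2}$. For $A\ne0$, the substitution $\alpha=h_t/(4h)$, $|A|^2=c/h^3$, with $c>0$ and $h>0$, leads to the radial Kepler equation
\begin{equation}\label{kepler}
h_{tt}=8\epsilon c/h^2 .
\end{equation}
After a common phase is removed from $A$ and $B$, the equations for $\beta$ and $B$ are linear.

For \eqref{seed2}, the second equation in \eqref{ode2} makes the system for $y$ compatible. Put $w=y'/y$ and $v=w-\frac i2\theta'$. Then $w'=Q-w^2$ and $w_t=-(\theta'w)'$, and \eqref{ode2} gives
\[
iv_t+v''+2i\theta'v'+i\theta''v=-2w'v,\qquad \theta_t+\theta'^2+2|v|^2=-2w' .
\]
So $u_0=ve^{i\theta}$ solves \eqref{NLS} with $\epsilon=-1$. If $\Psi$ solves its $x$-equation and $\chi_\pm=e^{-i\theta/2}\psi_1\pm e^{i\theta/2}\psi_2$, then
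\[
\chi_+'=w\chi_++\tfrac12z\chi_-,\qquad \chi_-'=(\tfrac12z-i\theta')\chi_+-w\chi_- .
\]
Therefore
\begin{equation}\label{chi}
\chi_+''=\big(\tfrac14z^2-\tfrac i2z\theta'+Q\big)\chi_+ .
\end{equation}

\subsection{The reality condition}

Let $u$ satisfy (a) in Theorem \ref{main}. We show that it is equivalent to a seed. From now on $(b,p)$ and $P$ denote the polynomial solution given by Proposition \ref{reduction}, with holomorphic coefficients on a smaller $\Delta$. Put
\[
f^*(x,t,z)=\overline{f(\bar x,\bar t,-\bar z)},\qquad M^\dagger=(M^*)^T,\qquad \Sigma=\diag(1,\epsilon).
\]
The matrices \eqref{ZS} satisfy $U^\dagger\Sigma+\Sigma U=0$ and $V^\dagger\Sigma=\Sigma V$.

Let $U_P$ be the matrix of $y''=Py$. Let $G$, normalized as in Lemma \ref{basic}(a), carry the Lax pair of $(b,p)$ to that of $u$. Then $W=G^\dagger\Sigma G$ satisfies
\begin{equation}\label{form}
W'+U_P^\dagger W+WU_P=0 .
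\end{equation}
For real $x,t$ and all but finitely many imaginary $z$, $W$ is Hermitian with the signature of $\Sigma$. Any other solution $W_1$ of \eqref{form} is a scalar multiple of $W$, since $W^{-1}W_1$ is horizontal.

Let $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrix $\mathsf J^{-1}W$ relates $y''=Py$ to $y''=P^*y$. By Lemma \ref{unique},
\[
P^*=P+2\nu\omega,\qquad\nu\in\Z .
\]
The coefficient of $z$ shows that $b$ is imaginary.

If $\omega\ne0$, write $P=\varpi^2+E-\omega$, where $\varpi=\omega x+\cdots$ is affine in $(x,z)$ and $E$ does not depend on $x$. Inserting this into \eqref{comp} gives
\begin{equation}\label{ladder}
\varpi_s=(S\varpi)',\qquad \omega_s=2b'\omega,\qquad E_s=2b'E .
\end{equation}
The function $\tilde y=y'+\varpi y$ satisfies
\begin{equation}\label{first}
y'=-\varpi y+\tilde y,\qquad \tilde y'=Ey+\varpi\tilde y,\qquad\tilde y''=(P+2\omega)\tilde y,
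\end{equation}
and $E\ne0$ by non-degeneracy. Either sign of $\omega$ may be used here. By \eqref{ladder} and Lemma \ref{basic}(b), all the polynomials $P+2j\omega$ with $j\in\Z$ belong to equivalent solutions. If $\nu\omega\ne0$, then $\omega^*=-\omega$, and replacing $P$ by $P+2j\omega$ replaces $\nu$ by $\nu-2j$. Only two cases remain.

\subsubsection{The case $P^*=P$}

Here $\mathsf J$ solves \eqref{form}. So $W$ has zero diagonal and cannot be definite, which forces $\epsilon=-1$. Write $b=i\theta'$ and $Q=P|_{z=0}$, with $\theta$ and $Q$ real. For a suitable choice of the $x$-independent part of $\theta$, the first equation in \eqref{KB} and equation \eqref{comp} at $z=0$ become \eqref{ode2}. A real solution $y$ then defines a seed $u_0$ of the second kind. By \eqref{chi} and Lemma \ref{basic}(b), $u_0$ is equivalent to $(b,p)$, and hence to $u$.

\subsubsection{The case $P^*=P+2\omega$ with $\omega\ne0$}

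Here $\varpi^*=-\varpi$ and $E^*=E$. In the basis $(y,\tilde y)$ the matrix $\diag(-E,1)$ solves \eqref{form}. Comparing the signs of determinants gives $-\epsilon E\ge0$ for imaginary $z$. By \eqref{ladder}, $E$ is a function of $t$ times a polynomial in $\C[z]$ of degree at most two. So $E=-\epsilon cc^*$, where $c=c_1(t)$ or $c=c_1(t)(z-z_0)$ with $z_0\in\C$.

A computation using \eqref{ladder} shows that the coefficient of $y$ in $\tilde y_s$ is $SE$. The basis $(cy,\tilde y)$ therefore still gives a pair polynomial in $z$. Its $x$-matrix is
\[
\hat U=\begin{pmatrix}-\varpi&c\\-\epsilon c^*&\varpi\end{pmatrix},\qquad \hat U^\dagger\Sigma+\Sigma\hat U=0 .
\]
This matrix is affine in $(x,z)$. Its coefficient of $z$ is self-adjoint for $\Sigma$ and has eigenvalues $\pm\frac12$, because $-\det\hat U=P+\omega$. In a normalized eigenbasis of that coefficient the Hermitian form is $\pm\Sigma$, and $\hat U$ becomes
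\[
\begin{pmatrix}z/2+h&v\\-\epsilon\bar v&-z/2-h\end{pmatrix},
\]
with $h,v$ affine in $x$ and $h$ imaginary. Non-degeneracy gives $v\ne0$. A diagonal change of basis brings this to the form $U$ in \eqref{ZS}, with $q=v\exp(-2\int h\,dx)$ of the shape \eqref{seed1} and $r=\epsilon\bar q$.

The pair is still polynomial in $z$. By \eqref{T} and Lemma \ref{basic}(c), $q$ and $r$ yield a solution of \eqref{KB}, so they satisfy \eqref{twisted} for some $g(t)$. Conjugating the first equation in \eqref{twisted} and comparing with the second shows that $g$ is real. Thus $u_0=q\exp(-i\int g\,dt)$ is a seed of the first kind, equivalent to $u$.

\subsection{Proof of Theorem \ref{main}}

\emph{(a) implies (c).} Let $G$, normalized as in Lemma \ref{basic}(a), now carry the pair \eqref{ZS} of the seed $u_0$ to that of $u$. The matrix $\Sigma^{-1}G^\dagger\Sigma G$ is horizontal for both derivations, so
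\begin{equation}\label{unitary}
G^\dagger\Sigma G=m(z)\Sigma,\qquad m=m^*\in\C[z].
\end{equation}
In the bases $(e_+,e_-)=I+O(z^{-1})$ of the two pairs, $G$ is diagonal, say $\diag(g_+,g_-)$. The error terms in \eqref{exps} are $O(z^{-1})$ for these bases, so the leading coefficients of $g_\pm$ are constants. By \eqref{unitary}, $g_\pm^*g_\pm=m\,(1+O(z^{-1}))$. Hence $g_+$ and $g_-$ have the same degree $N$, and their leading coefficients have the same modulus. After multiplying $u_0$ by a constant phase we may take $G=z^NI+\cdots$, which is \eqref{DT}.

\emph{The factorization for $\epsilon=1$.} We follow the standard argument for unitary loops \cite{TU}. If $N\ge1$, let $z_1$ be a root of $\det G$. Then $m(z_1)=0$, and $G(z_1)\neq0$ because the entries of $G$ are coprime. If $z_1$ were imaginary, \eqref{unitary} would force $G(z_1)=0$. So $z_1\ne-\bar z_1$.

The kernel of $G(z_1)$ is spanned by a solution $\psi$ of the Lax pair of $u_0$. The identity $GG^\dagger=mI$ at $z=-\bar z_1$ shows that $G(-\bar z_1)$ annihilates $\psi^\perp$. Let $\Pi$ be the orthogonal projection onto $\psi$, and put
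\[
D=(z-z_1)\Pi+(z+\bar z_1)(I-\Pi).
\]
This is the elementary Darboux matrix \cite{MS} that takes $u_0$ to the solution $u_1$ in \eqref{step}. The matrix $GD^{-1}$ is a monic polynomial of degree $N-1$ with coprime entries. It satisfies a relation \eqref{unitary} and takes $u_1$ to $u$. Induction gives $u=u_N$.

\emph{(c) implies (b).} The seeds have closed form. Let $\Psi_0$ be the fundamental matrix of the seed that equals $I$ at a point $(x_0,t_0)$, and put $G_*(z)=G(x_0,t_0,z)$. Then $G\Psi_0G_*^{-1}$ is the corresponding fundamental matrix of $u$, so it is entire in $z$. If another monic $\hat G$ of degree $N$ makes $\hat G\Psi_0G_*^{-1}$ entire, then $\hat GG^{-1}$ is entire and tends to $I$, so $\hat G=G$.

Thus $G_1,\dots,G_N$ form the unique solution of a linear algebraic system. Its coefficients are linear in finitely many $z$-derivatives of $\Psi_0$ at the roots of $\det G_*$. These derivatives solve linear differential systems with closed-form coefficients. So $u=u_0-(G_1)_{12}$ has closed form.

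\emph{(b) implies (a).} The conjugate of a tower is a tower, and two towers can be stacked. \qed

\subsection{Bounded solutions and an Airy solution}

\begin{corollary}\label{bounded}
Let $u$ be a real-analytic solution of the self-focusing NLS equation on $\R^2$, whose amplitude has closed form near some point. Then $u$ is bounded if and only if it is finite-gap.
\end{corollary}

\begin{proof}
Suppose that $u$ is bounded but not finite-gap. Let $u_0$ be its seed and $\mathcal I$ the maximal interval of existence for \eqref{ode1}. The steps \eqref{step} are real-analytic on $\R\times\mathcal I$. So on that strip $u=u_N$ and $|u-u_0|\le\sum|\re z_j|$. Hence $u_0$ is bounded and $A=0$. If $\alpha\not\equiv0$, then $|B|^2$ is a multiple of $|t-t_0|^{-1}$, where $t_0$ is an endpoint of $\mathcal I$, and so $B=0$. Thus $u_0$ is zero or a plane wave. These are finite-gap, and then so is $u$, a contradiction.

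Conversely, let $u\not\equiv0$ be finite-gap. Then $M=c(z)R$ for a series $c$ with constant coefficients. So $M$ extends to $\R^2$, and one coefficient of $M_{12}$ is a non-zero constant times $u$. For each imaginary $z$, $M$ evolves by unitary conjugation and stays bounded. By interpolation in $z$, so do its coefficients.
\end{proof}

The seeds of the second kind cannot be dispensed with. The choice $\theta=-2xt-\frac83t^3$ and $Q=x+t^2$ gives the de-focusing solution
\begin{equation}\label{airy}
u=\Big(\frac{\Ai'(x+t^2)}{\Ai(x+t^2)}+it\Big)\exp\Big(-2ixt-\frac83\,it^3\Big),
\end{equation}
for which \eqref{chi} has $P=\frac14z^2+itz+x+t^2$. If it were finite-gap, the entry $f=M_{12}$ in the basis $(y,y')$ would be a non-zero polynomial in $x$, since the coefficients of $R$ are. It would satisfy $f'''=4Pf'+2P'f$, and the top coefficient in $x$ rules this out.

Nor is \eqref{airy} a Darboux transform of a seed of the first kind. For such a seed, removing the phase makes the $x$-matrix affine in $x$. A left eigenvector of its coefficient of $x$ then gives a scalar equation with
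\[
\tilde P=\tfrac14(z-2i\alpha x-i\beta)^2-\epsilon|Ax+B|^2+\lambda(t).
\]
Lemma \ref{unique} would force $\tilde P=P$. The coefficients of $zx$ and $x^2$ give $\alpha=A=0$, and then $\tilde P$ does not depend on $x$, whereas $P$ does.

\section{Concluding remarks}

Theorem \ref{main} settles the search for closed-form solutions of the NLS equation, locally in $x$ and $t$. Whatever ansatz is used, a solution with closed-form amplitude is finite-gap or a Darboux transform of \eqref{seed1} or \eqref{seed2}. The travelling waves and breathers in \cite{MaChen} belong to the first alternative. Transcendental similarity solutions of Painlev\'e type lie outside Definition \ref{def}.

The bifurcation observed in \cite{MaChen} takes a precise form. The seeds of the second kind exist only in the de-focusing case. For the seeds of the first kind with $A\ne0$, the force in \eqref{kepler} is repulsive when $\epsilon=1$, and they are smooth unbounded solutions on the whole plane. It is attractive when $\epsilon=-1$, and they blow up at a finite time in the past or the future.

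In the de-focusing case we have not determined which Darboux transforms are free of real singularities. It would also be of interest to extend the descent of Section 3 to the vector NLS equations, where $\slt$ is replaced by a Lie algebra with many more subalgebras.

\end{document}
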